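\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{(\mathbb{Q}_p/\mathbb{Z}_p)}
\newcommand{\al}{\alpha}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
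\newtheorem*{mainthm}{Theorem}

\title{Centralizers in symmetric groups and subgroup schemes\\ in complex oriented cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
The Morava $E$-theory of a finite group is often the ring of functions on a moduli problem for the formal group of $E_n$. The model for such results is Strickland's theorem \cite{St98}, which says that $E_n^0(B\Sigma_{p^k})$ modulo transfers classifies subgroups of order $p^k$. Stapleton \cite{Sta} passed this theorem through the transchromatic character map. He found that, in his height $t$ theory $C_t$, centralizers of commuting tuples in $\Sigma_{p^k}$ classify the subgroups of $\G_{C_t}\oplus\QZ^{n-t}$ with prescribed \'etale part. Schlank and Stapleton \cite{SS} proved the same statement for $E_n$ itself and any number of \'etale summands. There are companion results for iterated wreath products \cite{Nel} and for level structures \cite{HS}.

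These theorems concern periodic theories of bounded height. Ravenel, Wilson, and Yagita \cite{RWY} and Barthel and Stapleton \cite{BS} show how to pass from the Morava theories at all heights to $BP$, and \cite{BS} obtains a rational decomposition of $BP_p^*(B\Sigma_m)$ in this way. That method does not reach theories such as $ku$ or $BP\langle n\rangle$. For those, even the cohomology of an elementary abelian group fails to be generated by Chern classes once the rank is large \cite{St00}.

In this paper we allow an arbitrary complex oriented theory, and we show that this failure for abelian groups is the only obstruction to the centralizer theorem. We assume no periodicity, Landweber exactness, bound on the height, or structured multiplication. When the coefficient ring is Noetherian, the criterion is a single inequality.

Fix a prime $p$. Let $R$ be a $p$-local, homotopy commutative, complex oriented ring spectrum with formal group $\G_R$. A continuous map $\al\colon\Z_p^h\to\Sigma_m$ defines a $\Z_p^h$-set $X$. Write $X=X_1\sqcup\dots\sqcup X_s$, where $X_i$ consists of $m_i\geq1$ copies of a finite quotient $A_i$ of $\Z_p^h$ and these quotients are distinct. The centralizer of $\im\al$ is
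\[
C(\al)=\prod_{i=1}^s A_i\wr\Sigma_{m_i}.
\]
Let $I^\al\subseteq R^*(BC(\al))$ be the ideal of transfers from the subgroups obtained by replacing one $\Sigma_{m_i}$ by $\Sigma_a\times\Sigma_b$, where $a+b=m_i$ and $a,b>0$. The ideal $I_{tr}^{[\al]}$ of \cite{Sta,SS} is $I^\al$ when $s=1$ and is the unit ideal when $s>1$. Thus $I^\al$ also retains information about the centralizers that are discarded there.

Let $L_i=A_i^*\subseteq\QZ^h$ be the Pontryagin dual. Let $\sub^\al(\G_R)$ be the formal scheme of tuples $(H_1,\dots,H_s)$, where $H_i\subseteq\G_R\oplus\QZ^h$ is a subgroup of order $|X_i|$ that projects onto $L_i$. It has an explicit coordinate ring $\cO_R^\al$, recalled in Section \ref{recall}.

Call a finite abelian group $A$ \emph{$R$-regular} if $R^*(BA)$ is generated by Chern classes, in the sense that $R^*(BT)\to R^*(BA)$ is onto for a torus $T\supseteq A$. Let $\delta(R)$ be the supremum of the integers $r$ such that all abelian $p$-groups of rank at most $r$ are $R$-regular. If $R$ is Landweber exact then $\delta(R)=\infty$. If $R^*$ is Noetherian then $\delta(R)$ is the grade of the ideal
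\[
J=(p,v_1,v_2,\dots)\subseteq R^*
\]
generated by the coefficients of the $p$-series. This is the greatest length of a regular sequence in $J$, or $\infty$ if $J=R^*$.

\begin{mainthm}
The Chern classes of the permutation representation define a map
\[
\phi_R^\al\colon\cO_R^\al\longrightarrow R^*(BC(\al))/I^\al.
\]
It is an isomorphism if every abelian $p$-subgroup of $C(\al)$ is $R$-regular, in particular if the $p$-rank of $C(\al)$ is at most $\delta(R)$. For $m$ divisible by $p$, the following are equivalent:
\begin{enumerate}
\item $\phi_R^\al$ is an isomorphism for every $h$ and every $\al\colon\Z_p^h\to\Sigma_m$;
\item every abelian $p$-subgroup of $\Sigma_m$ is $R$-regular.
\end{enumerate}
If $R^*$ is Noetherian, they hold if and only if $\delta(R)\geq m/p$.
\end{mainthm}

Taking $m=p^k$ and $s=1$ gives the commutative triangle of \cite{Sta},
\[
\xymatrix@C=1em{\coprod_{[\al]}\Spf\big(R^*(BC(\al))/I_{tr}^{[\al]}\big)\ar[rr]^-{\cong}\ar[dr]&&\sub_k(\G_R\oplus\QZ^h)\ar[dl]\\&\sub_{\leq k}(\QZ^h),}
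\]
for every $h$ and every $R$ with $\delta(R)\geq p^{k-1}$. Here $\sub_k$ classifies subgroups of order $p^k$.

Our second theorem gives lower bounds for individual centralizers. It shows that the bound by the $p$-rank is attained at every prime, and that at $p=2$ the bound $2^{k-1}$ is needed already for the symmetric group.

\begin{mainthm}
Write $\phi_{R,k}$ for the map attached to $h=0$ and $C(\al)=\Sigma_{p^k}$.
\begin{enumerate}
\item Let $R^*$ be Noetherian. If $\phi_{R,k}$ is onto then $\delta(R)\geq k$. Hence Strickland's theorem holds for $R$ for all $k$ if and only if $J=R^*$.
\item Let $k\geq2$. If $\phi_{BP\langle n\rangle,k}$ is onto then $n+1\geq2p^{k-2}$. Hence, at $p=2$, it is an isomorphism if and only if $n+1\geq2^{k-1}$.
\item Let $s=1$ and $C(\al)=(\Z/p)^b\wr\Sigma_{p^j}$, where $b\geq1$, and $b$ is even if $p$ is odd. Then $\phi^\al_{BP\langle n\rangle}$ is an isomorphism if and only if $n+1\geq bp^j$.
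\end{enumerate}
\end{mainthm}

For odd $p$ and the single group $\Sigma_{p^k}$, we do not decide the range $2p^{k-2}\leq n+1<p^{k-1}$.

Section \ref{basechange} shows that, under the regularity hypothesis, the cohomology of a centralizer is obtained by base change from its complex cobordism. Section \ref{subgroups} computes the cobordism modulo transfers, using the theorem of \cite{SS} at all heights, and then proves both theorems.

\section{Base Change}\label{basechange}
We resolve the complex cobordism of a centralizer by free modules over a ring of Chern classes. The resolution is short enough that its exactness after base change can be tested on abelian subgroups.

\subsection{Recollections}
All spectra are $p$-local, and $MU$ denotes $MU_{(p)}$. An $MU$-module is a module over this $E_\infty$-ring. Rings, modules, power series, and limits are taken in the graded sense. We write $F$ for the universal formal group law and $\rk G$ for the $p$-rank of a finite group $G$. We do not require a regular sequence to have nonzero quotient. For depth and grade we refer to \cite{BH}.

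Let $U$ be a finite product of unitary groups, of rank $d$ and with maximal torus $T$. Put
\[
B_U=MU^*(BU)=MU^*\ps{c_1,\dots,c_d},\qquad\fc=(c_1,\dots,c_d).
\]
The module $MU^{BT}$ is finite free over $MU^{BU}$. For a space $Y$ over $BU$ and an $MU$-module $N$, the flag bundle theorem gives
\begin{equation}\label{flag}
MU^{BT}\otimes_{MU^{BU}}N^Y\simeq N^{Y\times_{BU}BT}.
\end{equation}
Given a finite subgroup $A\subset T$, choose $T\cong(S^1)^d$ so that $A=\prod\Z/q_i$, and put
\[
\fa_A=([q_1](x_1),\dots,[q_d](x_d))\subset B_T.
\]
The next lemma is the usual reduction to abelian subgroups; compare \cite{HKR,MNN}.

\begin{lemma}\label{kunneth}
Let $G\subset U$ be finite and let $N$ be an $MU$-module.
\begin{enumerate}
\item The $MU^{BU}$-module $MU^{BG}$ is perfect, and $N^{BU}\otimes_{MU^{BU}}MU^{BG}\simeq N^{BG}$.
\item The module $B_T\otimes_{B_U}MU^*(BG)$ is annihilated by a finite product of ideals $\fa_A$, where each $A$ is isomorphic to a subgroup of $G$.
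\end{enumerate}
\end{lemma}
\begin{proof}
The manifold $U/G$ is a finite $T$-CW complex whose isotropy groups are conjugate to subgroups of $G$, and $(U/G)_{hT}\simeq BG\times_{BU}BT$. For an orbit, $(T/A)_{hT}=BA$ is a fiber product of $d$ circle bundles over $BT$. Thus $N^{BA}$ is the iterated cofiber of the classes $[q_i](x_i)$ on $N^{BT}$, naturally in $N$, and $\fa_A$ annihilates $MU^*(BA)$.

Induction over the cells proves (2). It also proves (1) with $BT$ and $(U/G)_{hT}$ in place of $BU$ and $BG$. By \eqref{flag}, this version of (1) is the base change of the desired one along a finite free extension, and so implies it.
\end{proof}

\subsection{Abelian groups}
In this subsection $N$ is either an $MU$-module or the ring spectrum $R$. Define $N$-regularity and $\delta(N)$ as in the introduction. Regularity does not depend on the torus $T\supseteq A$, because any homomorphism from $A$ to a torus extends over $T$. It depends only on the Sylow $p$-subgroup of $A$ and the underlying spectrum of $N$.

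\begin{lemma}\label{regular}
The group $A=\prod_{i=1}^r\Z/q_i$ is $N$-regular if and only if $[q_1](x_1),\dots,[q_r](x_r)$ is a regular sequence on $N^*\ps{x_1,\dots,x_r}$. In that case the quotient is $N^*(BA)$. A subgroup of an $N$-regular $p$-group is $N$-regular.
\end{lemma}
\begin{proof}
Write $A=A'\times\Z/q_r$. Each of the two conditions for $A$ implies the same condition for $A'$. By induction we may therefore assume both conditions for $A'$. The quotient by the first $r-1$ elements is then $N^*(BA'\times BS^1)$. By the Gysin sequence, this maps onto $N^*(BA)$ exactly when $[q_r](x_r)$ acts injectively on it.

For the last claim it suffices to treat the kernel of a nonzero map $\chi\colon A\to\Z/p$. Among the basis elements on which $\chi$ is nonzero, choose one of least order and put it last. Subtracting multiples of it from the others, we may assume that $\chi$ vanishes on $A'$. Then $\ker\chi=A'\times\Z/(q_r/p)$, and $[q_r/p](x_r)$ divides $[q_r](x_r)$.
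\end{proof}

\begin{lemma}\label{grade}
Suppose that the $MU^*$-module $N^*$ is a finite module over a commutative Noetherian $MU^*$-algebra $K$. Let $J\subseteq K$ be generated by the coefficients of $[p](x)$. Then an abelian $p$-group $A$ is $N$-regular if and only if $\rk A\leq\grade(J,N^*)$.
\end{lemma}
\begin{proof}
Let $M$ be a finite $K$-module and let $q>1$ be a power of $p$. By flat base change, the associated primes of $M\ps{x}$ are the ideals $\fq\ps{x}$ with $\fq$ associated to $M$. We have $[q](x)\in\fq\ps{x}$ exactly when $J\subseteq\fq$. So $[q](x)$ is regular on $M\ps{x}$ if and only if $\grade(J,M)\geq1$. In that case, since $[q](x)\in JK\ps{x}$,
\[
\grade\big(JK\ps{x},M\ps{x}/[q](x)\big)=\grade(J,M)-1.
\]
Now apply induction and Lemma \ref{regular}.
\end{proof}

If $R^*$ is Noetherian, the lemma applies with $K=R^{\mathrm{even}}$ and gives $\delta(R)=\grade(J,R^*)$.

\subsection{Resolutions}
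Call a finite group $G$ \emph{resolvable} if $MU^*(BG)$ is even and, for every embedding $G\subset U$, it has a resolution by finite free $B_U$-modules of length at most the rank $d$ of $U$.

\begin{prop}\label{acyclic}
Let $G\subset U$ be resolvable, with such a resolution $P$. Let $N$ be an $MU$-module for which every abelian $p$-subgroup of $G$ is $N$-regular. Then $N^*(BU)\otimes_{B_U}P$ is a resolution of $N^*(BG)$. In particular,
\[
N^*(BU)\otimes_{B_U}MU^*(BG)\cong N^*(BG).
\]
\end{prop}
\begin{proof}
By Lemma \ref{kunneth}(1) and the K\"unneth spectral sequence \cite[IV.4.1]{EKMM}, it suffices to show that the complex has no homology in positive degrees. We may check this on
\[
K=N^*(BT)\otimes_{B_U}P.
\]
We follow the proof of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

Suppose that $i>0$ is maximal with $H_i(K)\neq0$. An element that annihilates $B_T\otimes MU^*(BG)$ acts null-homotopically on its free resolution $B_T\otimes P$, and so annihilates $H_i(K)$. By Lemma \ref{kunneth}(2), some nonzero element of $H_i(K)$ is annihilated by a single $\fa_A$, where $A$ is $N$-regular.

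Let $\mathcal H^*$ denote Koszul cohomology with respect to the $d$ generators of $\fa_A$. We have just seen that $\mathcal H^0(H_i(K))\neq0$. By Lemma \ref{regular}, $\mathcal H^j(K_l)=0$ for all $l$ and all $j<d$. Let $D_i\subseteq Z_i\subseteq K_i$ be the boundaries and cycles. The exact sequence
\[
0\to K_d\to\dots\to K_{i+1}\to D_i\to0
\]
shows that $\mathcal H^j(D_i)=0$ for $j\leq i$, and in particular for $j=1$. Also $\mathcal H^0(Z_i)\subseteq\mathcal H^0(K_i)=0$. Hence $\mathcal H^0(Z_i/D_i)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{products}
Let $G_i\subset U_i$ be resolvable, with resolutions $P^i$, for $1\leq i\leq e$. If $N$ is an $MU$-module with $\delta(N)\geq\sum\rk G_i$, then external products make
\[
N^*(BU_1\times\dots\times BU_e)\otimes_{B_{U_1}}P^1\otimes\dots\otimes_{B_{U_e}}P^e
\]
a resolution of $N^*(BG_1\times\dots\times BG_e)$.
\end{lemma}
\begin{proof}
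Let $A$ be an abelian $p$-group of rank at most $\delta(N)-\rk G_1$, embedded in a torus $T$. Both $\delta(N^{BT})$ and $\delta(N^{BA})$ are at least $\rk G_1$. By Proposition \ref{acyclic}, the map $N^*(BT\times BG_1)\to N^*(BA\times BG_1)$ is a base change of the surjection $N^*(BT\times BU_1)\to N^*(BA\times BU_1)$. Thus
\[
\delta(N^{BG_1})\geq\delta(N)-\rk G_1.
\]
Now compute the homology in the $P^1$ direction by applying Proposition \ref{acyclic} to $N^{BU_2\times\dots\times BU_e}$. Then apply induction on $e$ to $N^{BG_1}$.
\end{proof}

To construct resolutions we pass to Noetherian quotients of $MU$. Write $MU^*=\Z_{(p)}[z_1,z_2,\dots]$ with $|z_i|=-2i$, where $z_{p^i-1}=v_i$ is the coefficient of $x^{p^i}$ in $[p](x)$. Put
\[
M_n=MU/(z_{n+1},z_{n+2},\dots).
\]
By Lemma \ref{grade}, both $\delta(M_n)$ and $\delta(M_n/p)$ tend to infinity with $n$. The ring
\[
S_n=M_n^*(BU)=\Z_{(p)}[z_1,\dots,z_n]\ps{c_1,\dots,c_d}
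\]
is Noetherian and graded local, and its maximal ideal is generated by a regular sequence of length $n+1+d$.

The module $M_n$ admits a unital product over $MU$ \cite{St99}, so $B_U$ acts on $M_n^*(BG)$ through $S_n$. This $S_n$-module is finite by Lemma \ref{kunneth}(1). Its depth at the maximal ideal is independent of $G\subset U$. Indeed, two embeddings can be compared with their product, and a module that is finite over both rings of a local homomorphism has the same depth over each.

\begin{lemma}\label{truncate}
A finite group $G$ is resolvable if and only if, for all large $n$, the module $M_n^*(BG)$ is even and has depth at least $n+1$.
\end{lemma}
\begin{proof}
By the Auslander--Buchsbaum formula, the depth condition says that the minimal free resolution $P^{(n)}$ over $S_n$ has length at most $d$. So necessity follows from Proposition \ref{acyclic}.

Conversely, evenness gives short exact sequences
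\[
0\to M_{n+1}^*(BG)\xrightarrow{z_{n+1}}M_{n+1}^*(BG)\to M_n^*(BG)\to0
\]
for large $n$. Hence $P^{(n+1)}/z_{n+1}\cong P^{(n)}$ as resolutions of $M_n^*(BG)$, and we may lift bases successively. All transition maps are onto. So $\lim P^{(n)}$ is a finite free resolution, over $\lim S_n=B_U$, of $\lim M_n^*(BG)$. Since $MU\simeq\operatorname{holim}M_n$, this last module is $MU^*(BG)$.
\end{proof}

\subsection{Wreath products}
Evenness of Morava $K$-theory for iterated wreath products is classical \cite{HKR}. We also need to control depth. As in Kriz \cite{Kr}, the main point is the vanishing of the odd cohomology of $C_p$ with integral coefficients.

\begin{prop}\label{wreath}
If $W$ is resolvable, so is $G=W\wr C_p$.
\end{prop}
\begin{proof}
Choose $W\subset U=U(d)$. Embed $G$ in $U'=U(pd)\times U(1)$, using a faithful character of $C_p$ on the second factor. Let $n$ be large. We measure depth over $M_n^*(BU')$, and we put
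\[
S=M_n^*(BU),\qquad Z_W=M_n^*(BW),\qquad Y=M_n^*(BW^p).
\]
By Proposition \ref{acyclic}, the resolution of $MU^*(BW)$ gives a free $S$-resolution $P$ of $Z_W$ of length at most $d$. The same proposition shows that $(M_n/p)^*(BW)$ is even, so $Z_W$ has no $p$-torsion.

For a bounded complex $K$ of finite free $S$-modules on even generators, put
\[
K^{\boxtimes p}=M_n^*(BU^p)\otimes_{S^{\otimes p}}K^{\otimes p},\qquad\mathcal T^*(K)=\widehat H^*(C_p;K^{\boxtimes p}),
\]
where the tensor powers are over $M_n^*$. By Lemma \ref{products}, $P^{\boxtimes p}$ is a $C_p$-equivariant resolution of $Y$. Thus $Y$ is even, $\depth Y\geq n+1$, and $\mathcal T^*(P)=\widehat H^*(C_p;Y)$.

\emph{The Tate cohomology of $Y$.} The functor $\mathcal T^*$ is cohomological, by the standard argument for the Tate power (compare \cite[III.1.1]{NS}). It vanishes on contractible complexes. A short exact sequence $K'\to K\to K''$ gives a filtration of $K^{\boxtimes p}$ whose extreme quotients are $K'^{\boxtimes p}$ and $K''^{\boxtimes p}$, and whose other quotients are induced from the trivial group.

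The group $C_p$ permutes the monomials in $M_n^*(BU^p)$. So $\mathcal T^*(S)$ vanishes in odd degrees, and in each even degree it is
\[
\bar S=\F_p[z_1,\dots,z_n]\ps{\nu(c_1),\dots,\nu(c_d)},\qquad\nu(y)=y^{\otimes p}.
\]
Multiplication by $y\in S$ induces multiplication by $\nu(y)$. The ring map $\nu\colon S\to\bar S$ sends $z_i$ to $z_i^p$, so it makes $\bar S$ free over $S/p$. Since $Z_W$ has no $p$-torsion, $\Tor_i^S(\bar S,Z_W)=0$ for $i>0$. Filtering $P$ by homological degree now gives
\[
\widehat H^{\mathrm{odd}}(C_p;Y)=0,\qquad\widehat H^0(C_p;Y)\cong\bar S\otimes_SZ_W.
\]
Call the second module $\widehat H^0$. It has the free $\bar S$-resolution $\bar S\otimes_SP$, of length at most $d$. The ring $\bar S$ has depth $n+d$ and is finite over $M_n^*(BU')$. Hence $\depth\widehat H^0\geq n$.

\emph{The invariants.} Let $\tau$ generate $C_p$ and let $\sigma=1+\tau+\dots+\tau^{p-1}$. Because the odd Tate cohomology vanishes, there are exact sequences
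\begin{gather*}
0\to Y^{C_p}\to Y\to(1-\tau)Y\to0,\qquad0\to(1-\tau)Y\to Y\to\sigma Y\to0,\\
0\to\sigma Y\to Y^{C_p}\to\widehat H^0\to0.
\end{gather*}
Let $a,b,c$ be the depths of $Y^{C_p}$, $(1-\tau)Y$, and $\sigma Y$. The depth lemma gives
\[
a\geq\min(n+1,b+1),\qquad b\geq\min(n+1,c+1),\qquad c\geq\min(a,n+1).
\]
So $a\geq\min(n+1,a+2)$, and therefore $a\geq n+1$.

\emph{The wreath product.} The spectral sequence $H^*(C_p;Y)\Rightarrow M_n^*(BG)$ is concentrated in even total degrees. It collapses and converges strongly, so $M_n^*(BG)$ is even. Let $Z$ be the part of positive filtration, so that $M_n^*(BG)/Z=Y^{C_p}$. The Euler class $t$ of the chosen character of $C_p$ induces the periodicity isomorphism on the filtration quotients of $Z$. As the filtration is complete, $t$ is injective on $Z$ and $Z/tZ\cong\widehat H^0$. Hence $Z$ has depth at least $n+1$, and so does $M_n^*(BG)$. Lemma \ref{truncate} finishes the proof.
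\end{proof}

\begin{thm}\label{resolvable}
Every finite product of groups $A\wr\Sigma_m$, with $A$ a finite abelian $p$-group, is resolvable.
\end{thm}
\begin{proof}
We use the criterion of Lemma \ref{truncate}. Abelian $p$-groups satisfy it by Lemma \ref{regular}. It passes to products by Lemma \ref{products}, and to wreath products with $C_p$ by Proposition \ref{wreath}. These operations produce a Sylow $p$-subgroup $H$ of the given group $G$. Finally, the transfer makes $M_n^*(BG)$ a direct summand of the $S_n$-module $M_n^*(BH)$.
\end{proof}

\section{The Subgroup Scheme}\label{subgroups}
We write down the equations of the subgroup scheme and identify it with the cohomology of a centralizer modulo transfers. We then show that the identification fails when $\delta(R)$ is too small.

\subsection{Recollections}\label{recall}
Fix $\al$ as in the introduction. Decomposing under $\Z_p^h$ gives
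\[
\mathbb C[X_i]=\bigoplus_{l\in L_i}V_{i,l},
\]
where each $V_{i,l}$ is a representation of $C(\al)$ of dimension $m_i$. This embeds $C(\al)$ in $U=\prod_{i,l}U(V_{i,l})$. Let $f_{i,l}(x)\in B_U[x]$ be the monic polynomial whose roots are the Chern roots of $V_{i,l}$. The ring
\begin{equation}\label{pair}
B_U\ps{x,y}/(f_{i,l}(x),f_{i,l'}(y))
\end{equation}
is free over $B_U$ on the monomials $x^ay^b$ with $a,b<m_i$. Let $\fr\subseteq B_U$ be generated by the elements $f_{i,0}(0)$ and by the coefficients of $f_{i,l+l'}(x+_Fy)$ in \eqref{pair}, for all $i,l,l'$. This is a finite list. Define
\[
\cO_R^\al=R^*(BU)/\fr R^*(BU),
\]
and define $\cO_N^\al$ in the same way for an $MU$-module $N$.

With the $\fc$-adic topology, $\Spf\cO_R^\al=\sub^\al(\G_R)$. Indeed, a point of $\Spf R^*(BU)$ is a family of divisors $D_{i,l}\subset\G_R$ of degree $m_i$. The relations say that $H_i=\coprod_lD_{i,l}\times\{l\}$ contains zero and is closed under addition. It is then a subgroup, because the shear map of $H_i\times H_i$ is a closed immersion between finite locally free schemes of the same rank.

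\begin{lemma}\label{invariant}
The ideal $\fr R^*(BU)$ does not depend on the orientation of $R$. The ideal $\fr$ is stable under the Landweber--Novikov operations.
\end{lemma}
\begin{proof}
Over $R$, the ring \eqref{pair} is the cohomology of $\mathbb P(V_{i,l})\times_{BU}\mathbb P(V_{i,l'})$. Let $\xi$ and $\xi'$ be the tautological lines. The element $f_{i,l+l'}(x+_Fy)$ is a unit multiple of the Euler class of $\operatorname{Hom}(\xi\otimes\xi',V_{i,l+l'})$. Its coefficients generate the ideal of values that $R^*(BU)$-linear functionals take on it, and multiplication by a unit does not change this ideal. Also $f_{i,0}(0)$ is the Euler class of $V_{i,0}$ up to sign. A change of orientation multiplies Euler classes by units, which proves the first claim. The second follows by applying the first to the two orientations of $MU\wedge MU$.
\end{proof}

Our input from Morava $E$-theory is the following.

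\begin{thm}[\cite{St98} for $h=0$; {\cite[Section 7]{SS}} in general]\label{known}
Let $E=E_n$, let $m=p^k$, and suppose that $s=1$. Then $E^0(BC(\al))/I^\al$ is finite free over $E^0$, and it is isomorphic to the ring of functions on $\sub^\al(\G_E)$. On the generalized characters of \cite{HKR}, this isomorphism sends a transitive $\Z_p^n\oplus\Z_p^h$-set to its Pontryagin dual subgroup.
\end{thm}

The permutation representation of a transitive set is the sum of the characters in its dual subgroup. So the Chern polynomial of $V_{1,l}$ has the same generalized character as the equation of the part of the universal subgroup over $l$. Since the ring is torsion free, they agree. Theorem \ref{known} therefore says that restriction along $C(\al)\subset U$ induces
\begin{equation}\label{Ecase}
\cO_E^\al\cong E^*(BC(\al))/I^\al.
\end{equation}

In fact \eqref{Ecase} holds for all $\al$. If every $m_i$ is a power of $p$, this follows from the K\"unneth theorem, because the groups involved have finite free $E$-cohomology \cite[Section 7]{HKR}. Otherwise some $\binom{m_i}{a}$ with $0<a<m_i$ is prime to $p$, and both sides vanish. On the right, the transfer of $1$ from the corresponding subgroup is a unit. On the left,
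\begin{equation}\label{binomial}
\binom{m_i}{a}\in\fr+\fc\qquad(0<a<m_i),
\end{equation}
as one sees from the coefficient of $x^ay^{m_i-a}$ in $f_{i,0}(x+_Fy)$.

We also use Landweber's theorems \cite{La}. Finitely presented $MU^*$-modules with compatible Landweber--Novikov operations form an abelian category. Each object has a finite filtration whose quotients are shifts of the modules $MU^*/I_t$, where $I_t=(p,v_1,\dots,v_{t-1})$ and $0\leq t<\infty$. The functors $E_n^*\otimes_{MU^*}-$ are exact on this category. Since $E_n^*/I_t\neq0$ for $n\geq t$, an object killed by all of them is zero.

\subsection{Examples}
\begin{example}\label{exact}
If $R$ is Landweber exact, then $\delta(R)=\infty$. To see this, let $M$ be a Landweber exact module and let $q>1$ be a power of $p$. The series $[q](x)$ is injective on each $(M/I_t)\ps{x}$, since its lowest coefficient modulo $I_t$ is a power of $v_t$. The snake lemma shows that $M\ps{x}/[q](x)$ is again Landweber exact, and we conclude by induction. This covers $MU$, $BP$, and $E_n$.

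Lemma \ref{grade} gives $\delta(L_{K(t)}E_n)=\infty$, as well as the finite values
\[
\delta(H\F_p)=0,\qquad\delta(ku)=2,\qquad\delta(BP\langle n\rangle)=n+1.
\]
\end{example}

\begin{example}\label{abelian}
Suppose that every $m_i$ is $1$. Then $C(\al)=\prod A_i$ is abelian, $I^\al=0$, and $U$ is a torus. We have $f_{i,l}(x)=x-x_{i,l}$, and the relations read
\[
x_{i,0}=0,\qquad x_{i,l+l'}=x_{i,l}+_Fx_{i,l'}.
\]
Choose a basis of each $L_i$ and eliminate the other variables. What remains is one relation $[q](x)=0$ for each basis element of order $q$. By Lemma \ref{regular} and Example \ref{exact}, $\cO_{MU}^\al\cong MU^*(BC(\al))$.
\end{example}

\subsection{The isomorphism}
We first treat complex cobordism. The idea of detecting it by the Morava theories of all heights comes from \cite{RWY,BS}.

\begin{lemma}\label{complete}
Let $Z$ be a finitely presented $B_U$-module such that $Z/\fc Z$ is killed by a nonzero integer. Then $Z\cong\lim Z/\fc^jZ$.
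\end{lemma}
\begin{proof}
The determinant trick gives an element $\pi\in B_U$ of degree zero that annihilates $Z$ and is congruent to a nonzero integer modulo $\fc$. It is a nonzerodivisor on each $B_U/\fc^j$. So $B_U/\pi=\lim B_U/(\pi,\fc^j)$, and each term of this limit is finite in every degree. Reduce a finite presentation of $Z$ over $B_U/\pi$ modulo the $\fc^j$, and use the exactness of inverse limits of finite groups.
\end{proof}

\begin{prop}\label{MUcase}
Restriction induces an isomorphism $\cO_{MU}^\al\cong MU^*(BC(\al))/I^\al$.
\end{prop}
\begin{proof}
By Example \ref{abelian}, we may assume that some $m_i>1$. Put $\cO=\cO_{MU}^\al$ and $Q=MU^*(BC(\al))/I^\al$. Theorem \ref{resolvable} applies to $C(\al)$ and to the subgroups that define $I^\al$, so $Q$ is finitely presented over $B_U$. The spectrum $E=E_n$ is an $MU$-module \cite{CM}, and Proposition \ref{acyclic} gives
\[
E^*\otimes_{MU^*}Q/\fc^jQ\cong E^*(BC(\al))/(I^\al,\fc^j).
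\]

The modules $Q/\fc^jQ$ and $\cO/\fc^j\cO$ are finitely presented over $MU^*$. They carry Landweber--Novikov operations, because these commute with transfers, preserve the augmentation ideal $\fc$, and preserve $\fr$ by Lemma \ref{invariant}. By \eqref{Ecase}, the image of $\fr$ in $Q/\fc^jQ$ vanishes after tensoring with every $E_n^*$. By Landweber's theorems it is zero. The same argument applies to the kernel and cokernel of the resulting map, so
\[
\cO/\fc^j\cO\cong Q/\fc^jQ\qquad\text{for all }j.
\]
For $j=1$ both sides are killed by $m_i$, by \eqref{binomial}. Lemma \ref{complete} allows us to pass to the limit.
\end{proof}

In particular $\fr$ restricts into $I^\al$. By naturality of the transfer, the maps $\phi_R^\al$ and $\phi_N^\al$ are defined for every $R$ and every $MU$-module $N$.

\begin{thm}\label{main}
Let $N$ be an $MU$-module or the ring spectrum $R$. If every abelian $p$-subgroup of $C(\al)$ is $N$-regular, then $\phi_N^\al$ is an isomorphism.

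Conversely, let $p$ divide $m$, and suppose that $\phi_N^\al$ is onto for every $h$ and every $\al\colon\Z_p^h\to\Sigma_m$. Then every abelian $p$-subgroup of $\Sigma_m$ is $N$-regular.
\end{thm}
\begin{proof}
First let $N$ be an $MU$-module. Proposition \ref{MUcase} gives an exact sequence of $B_U$-modules
\[
\bigoplus_HMU^*(BH)\xrightarrow{\Tr}MU^*(BC(\al))\to B_U/\fr\to0,
\]
where $H$ runs over the subgroups that define $I^\al$. Tensor it with $N^*(BU)$. By Theorem \ref{resolvable}, Proposition \ref{acyclic}, and Frobenius reciprocity, the first map becomes the sum of the transfers in $N$-cohomology. So $\phi_N^\al$ is an isomorphism.

The spectrum $R$ need not be a module over the $E_\infty$-ring $MU$. Consider instead the function spectrum $N'=F(MU,R)$, which is an $MU$-module through its source. Since $R_*MU$ is free over $R_*$, the spectrum $N'$ is a product of shifts of $R$, and evaluation at the unit $\epsilon\colon N'\to R$ is one of the projections. So $N'$ and $R$ have the same regular groups, and $\phi_{N'}^\al$ is an isomorphism. As $\epsilon$ has a section, $\phi_R^\al$ is onto.

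Suppose that $u\in R^*(BU)$ restricts into $I^\al$. So does its image $u'\in N'^*(BU)$ under the section, and hence $u'\in\fr N'^*(BU)$. The actions of $MU$ on the source and the target make $N'$ a homotopy module over $MU\wedge MU$. By Lemma \ref{invariant}, the submodule $\fr N'^*(BU)$ is the same for both actions. The map $\epsilon$ is linear for the action on the target, so $u=\epsilon(u')\in\fr R^*(BU)$. Thus $\phi_R^\al$ is injective.

For the converse, Lemma \ref{regular} lets us assume that $A\subseteq\Sigma_m$ is a maximal abelian $p$-subgroup. By maximality, $A$ is the product of its images in the symmetric groups of its orbits. The number of its fixed points is divisible by $p$, so by maximality it is zero. Choose $\al$ with image $A$. The orbits are pairwise nonisomorphic, so we are in the situation of Example \ref{abelian} with $C(\al)=A$. Surjectivity of $\phi_N^\al$ then says that $A$ is $N$-regular.
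\end{proof}

Since $\rk\Sigma_m=m/p$, Theorem \ref{main} and Lemma \ref{grade} prove the first theorem of the introduction.

\begin{cor}\label{triangle}
If $\delta(R)\geq p^{k-1}$, then for every $h$ there is an isomorphism
\[
\coprod_{[\al]\in\hom(\Z_p^h,\Sigma_{p^k})/\sim}\Spf\big(R^*(BC(\al))/I_{tr}^{[\al]}\big)\cong\sub_k(\G_R\oplus\QZ^h).
\]
The component of $[\al]$ lies over $(\im\al)^*\subseteq\QZ^h$.
\end{cor}
\begin{proof}
Only the classes with $s=1$ contribute. They correspond bijectively, by $[\al]\mapsto(\im\al)^*$, to the subgroups $L\subseteq\QZ^h$ of order at most $p^k$. The fiber of the right side over $L$ is $\sub^\al(\G_R)$, and $\rk C(\al)\leq p^{k-1}$.
\end{proof}

\subsection{Lower bounds}
The two propositions below, together with Theorem \ref{main}, prove the second theorem of the introduction. For its last part, note that $\rk((\Z/p)^b\wr\Sigma_{p^j})=bp^j$.

\begin{prop}
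If $R^*$ is Noetherian and $g=\delta(R)<k$, then $\phi_{R,k}$ is not onto.
\end{prop}
\begin{proof}
Put $K_i=R^{\mathrm{even}}\ps{x_1,\dots,x_i}$ and $V_i=(\Z/p)^i$. Let $Q_i$ be the cokernel of $R^*\ps{x_1,\dots,x_i}\to R^*(BV_i)$. The Gysin sequences show that it is a finite $K_i$-module. Choose a homogeneous prime $\fq\supseteq J$ of $K_0$ at which $R^*$ has depth $g$, and put $\fq_i=\fq K_i$.

We claim that $\fq_i$ lies in the support of $Q_i$ for all $i>g$. The module $R^*\ps{x_1,\dots,x_g}$ has depth $g$ at $\fq_g$, and $R^*(BV_g)$ is its quotient by a regular sequence of length $g$ in $\fq_g$. So $R^*(BV_g)$ contains a shift of $K_g/\fq_g$. By the Gysin sequence, $Q_{g+1}$ is a shift of the kernel of $[p](x)$ on $R^*(BV_g)\ps{x}$, and thus contains a shift of $K_{g+1}/\fq_{g+1}$. For $i>g$, the Gysin sequence embeds $Q_i\ps{x}/[p](x)$ in $Q_{i+1}$. Since $[p](x)\in\fq_{i+1}$, Nakayama's lemma completes the induction.

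Embed $V=V_k$ in $\Sigma_{p^k}$ by its regular action. Let $e$ be the Euler class of the reduced permutation representation. It restricts to $\prod_{\chi\neq0}x_\chi$, the product of the Euler classes of the nontrivial characters of $V$. Each $x_\chi$ is nonzero in the domain $K_k/\fq_k$. Hence $Q_k[1/e]\neq0$.

Now suppose that $\phi_{R,k}$ is onto. The class $e$ restricts to zero on intransitive subgroups, so it kills transfers from them. Thus, for $y\in R^*(BV)$, the restriction of $e\Tr_V^{\Sigma_{p^k}}(y)$ to $V$ is a power series in Chern classes. By the double coset formula this restriction is $e\sum_{\gamma\in GL(V)}\gamma y$. Therefore $\sum_\gamma\gamma$ acts as zero on $Q_k[1/e]$.

Let $D$ be the image of $K_k$ in $R^*(BV)$, with $e$ inverted. For each $\gamma\neq1$ choose $\chi$ with $\gamma\chi\neq\chi$, and put $u_\gamma=x_\chi$. Then $u_\gamma-\gamma u_\gamma$ is a unit of $D$. Expand
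\[
\prod_{\gamma\neq1}\frac{1\otimes u_\gamma-\gamma u_\gamma\otimes1}{(u_\gamma-\gamma u_\gamma)\otimes1}=\sum_ib_i\otimes b_i'\in D\otimes D.
\]
The sum $\sum_ib_i\gamma(b_i')$ is $1$ for $\gamma=1$ and is $0$ otherwise. So every $y\in Q_k[1/e]$ satisfies $y=\sum_ib_i\sum_\gamma\gamma(b_i'y)=0$, a contradiction.
\end{proof}

For the next proposition we use two standard facts about $BP\langle n\rangle$; see \cite{St00} and \cite[Section 2]{Pow}. First, the image of the reduction map $\rho\colon BP\langle n\rangle^*(-)\to H^*(-;\F_p)$ is killed by the Milnor operations $\mathsf Q_0,\dots,\mathsf Q_n$. Second, this image contains the image of $\mathsf Q_0\cdots\mathsf Q_n$.

\begin{prop}
Let $V_0=(\Z/p)^b$ and let $q\geq1$ be a power of $p$. Suppose that $s=1$ and that $G=C(\al)$ is one of the following:
\begin{enumerate}
\item $V_0\wr\Sigma_q$, where $b\geq1$, and $b$ is even if $p$ is odd;
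\item $\Sigma_{p^2q}$, where $h=0$ and $b=2$.
\end{enumerate}
If $n+1<bq$, then $\phi^\al_{BP\langle n\rangle}$ is not onto.
\end{prop}
\begin{proof}
Put $g=n+1$, $r=bq$, and $V=V_0^q\subseteq G$. In case (2), each factor $V_0$ acts regularly on its own block of $p^2$ letters. As a module over $\F_p[x]=\F_p[x_1,\dots,x_r]$,
\[
H^*(BV;\F_p)=\bigoplus_{j=0}^r\Omega^j,
\]
where $\Omega^j$ is free on the products of $j$ distinct degree one classes $a_1,\dots,a_r$. At $p=2$ we have $x_l=a_l^2$. The operation $\mathsf Q_i$ is an $\F_p[x]$-linear derivation with $\mathsf Q_ia_l=x_l^{p^i}$, so it maps $\Omega^j$ to $\Omega^{j-1}$.

Let $\theta=\mathsf Q_0\cdots\mathsf Q_n(a_1\cdots a_r)\in\Omega^{r-g}$. Up to sign, its coefficients are the Moore determinants in $g$ of the variables, which are nonzero. Over $\F_p(x)$ the $\mathsf Q_i$ are therefore contractions with $g$ independent vectors, and their common kernel in $\Omega^{r-g}$ is the line through $\theta$. Since $g<r$, each variable is absent from some coefficient of $\theta$, so the coefficients have no common factor. It follows that the $\Omega^{r-g}$-component of any class in the image of $\rho$ lies in $\F_p[x]\theta$.

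Next we find $w\in H^*(BG;\F_p)$ whose restriction to $V$ has $\Omega^r$-component $u\,a_1\cdots a_r$, where $u\in\F_p[x]$ restricts nontrivially to the diagonal $V_0\subseteq V$. In case (1), take the $q$th extended power of $a_1\cdots a_b$, which is defined because $b$ is even or $p=2$. Here $u=1$.

In case (2), there is a class $w_0\in H^*(B\Sigma_{p^2};\F_p)$ of even degree whose restriction to $V_0$ has top component
\[
a_1a_2(x_1x_2^p-x_1^px_2)^{p-2}.
\]
For odd $p$, this invariant lies in the image of restriction by M\`ui \cite{Mui}. For $p=2$, take the second Stiefel--Whitney class of the permutation representation. Let $w$ be the transfer from $\Sigma_{p^2}\wr\Sigma_q$ of the $q$th extended power of $w_0$.

The only $V$-invariant partition into blocks of size $p^2$ is the partition into orbits. Indeed, a block meeting two orbits would be preserved by the factor of $V$ acting on the first, and so would contain that whole orbit. Transfers from proper subgroups of $V$ vanish in mod $p$ cohomology. So the double coset formula gives $w|_V=(w_0|_{V_0})^{\otimes q}$, as required.

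Choose $y\in BP\langle n\rangle^*(BG)$ with $\rho(y)=\mathsf Q_0\cdots\mathsf Q_nw$. The $\Omega^{r-g}$-component of $\rho(y)|_V$ is $u\theta$. Suppose that $y$ is the sum of a class from $BU$ and an element of $I^\al$. The class from $BU$ contributes only to $\Omega^0$, and $r-g>0$.

Each subgroup $H$ defining $I^\al$ is the stabilizer of a proper nonempty set of letters. The $V$-fixed points of $G/H$ correspond to certain proper nonempty subsets $\Lambda$ of the $q$ factors of $V$. By the double coset formula, a transfer from $H$ contributes $\sum_\Lambda u_\Lambda\theta$, with $u_\Lambda\in\F_p[x]$. Let $\tau\in G$ permute the $q$ factors cyclically. It fixes $\theta$, so $u_{\tau\Lambda}=\tau u_\Lambda$. These two polynomials have the same restriction to the diagonal, and every $\tau$-orbit of subsets $\Lambda$ has size divisible by $p$. Hence $u$ restricts to zero on the diagonal, a contradiction.
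\end{proof}

\begin{remark}
Take $R=L_{K(t)}E_n$ and $h=n-t$ in Corollary \ref{triangle}, and extend scalars to $C_t$. This gives the identification of centralizers with fibers of the subgroup scheme found in \cite{Sta}. The case $R=E_n$ is the theorem of \cite{SS}, which we have used rather than reproved.
\end{remark}

\begin{remark}
At $p=2$, integral cohomology satisfies Strickland's theorem for $\Sigma_2$ but not for $\Sigma_4$. The theories $ku$ and $BP\langle2\rangle$ satisfy it for $\Sigma_4$ and all of its centralizers $C(\al)$, but not for $\Sigma_8$. The first truncation of $BP$ that satisfies it for $\Sigma_{2^k}$ is $BP\langle2^{k-1}-1\rangle$.
\end{remark}

\end{document}
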